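# An optimal generic Gröbner walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukuda, Jensen, Lauritzen and Thomas constructed a path between two rational term orders that works for all ideals at once and crosses only facets of the Gröbner fan. We construct such a path between arbitrary term orders and bound its length independently of the number of variables. On an ideal of colength $\ell$ it crosses $O(\ell^{3/2})$ facets, and $O(\ell^{4/3})$ if the ideal is homogeneous. The homogeneous bound is optimal among all paths that do not depend on the ideal. The original walk has no bound in terms of $\ell$ alone, and can take $\Omega(\ell^2)$ steps from degree reverse lexicographic to lexicographic order.

## 1. Introduction

Let $R=\Bbbk[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. The *colength* of an ideal $I$ is $\ell=\dim_\Bbbk R/I$. The Gröbner walk [CKM] converts Gröbner bases by following a path through the Gröbner fan.

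**Definition.** A *universal walk* from $\prec_1$ to $\prec_2$ is a totally ordered family of term orders, beginning with $\prec_1$ and ending with $\prec_2$, with the following property. For every ideal $I$, the family splits into finitely many intervals on which the Gröbner cone of $I$ is constant, and consecutive cones meet in a common facet. Each change of cone is a *flip*. The number of flips is the *length* of the walk on $I$.

The main theorem of Fukuda, Jensen, Lauritzen and Thomas [FJLT] gives a universal walk between any two rational term orders. It follows a formal straight line, and it finds the next facet by comparing small integer vectors. We call it the *FJLT walk*.

### Previous results

The paper [FJLT] does not bound the length of its walk. Other work treats numerical perturbation [AGK, T], degree growth in one step [K], and implementation [FN]. The best length bounds we know come from general results.

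* For fixed $n$, the whole fan has $O_n(\ell^{2n(n-1)/(n+1)})$ maximal cones (Babson, Onn and Thomas [BOT]).
* The standard monomials form a minimum-weight basis of a rank $\ell$ matroid on the $N$ monomials with at most $\ell$ divisors [BOT]. Dey's theorem on parametric matroids [D] therefore bounds a straight walk by $O(N\ell^{1/3})$. For fixed $n$ this is $O_n(\ell^{4/3}\log^{n-1}\ell)$. It is not polynomial in $n$ and $\ell$, since $N\ge\binom{n}{\lfloor\log_2\ell\rfloor}$.
* The state polyhedron has its vertices in $[0,\ell^2]^n$ [BOT]. The lattice polytope methods of Kleinschmidt and Onn [KO] and of Black [B] then give paths of length $O(n\ell^2)$.

### New results

From now on all implied constants are absolute. Put $H_I(D)=\dim R_{\le D}/(I\cap R_{\le D})$.

**Theorem 1.** *Any two term orders $\prec_1,\prec_2$, rational or not, are joined by an explicit universal walk $\mathcal W$. If the current reduced Gröbner basis has degree at most $D$, the next facet is found by comparing, under $\prec_1$ or $\prec_2$, integer vectors with entries of absolute value at most $D^2$. The length of $\mathcal W$ on $I$ is:*

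*(a) at most $6\ell\lceil\sqrt{2\ell}\,\rceil$ if $I$ has finite colength $\ell$;*

*(b) $O(\ell^{4/3})$ if $I$ is moreover homogeneous;*

*(c) at most $2D\,H_I(D)$ for $I$ of any dimension, and $O(H_I(D)^{4/3})$ for homogeneous $I$ of any dimension, where $D$ bounds the degrees of the reduced bases visited.*

**Theorem 2.** *Let $\Bbbk$ be infinite, $\ell$ sufficiently large, and $n\ge n_0(\ell)$. Every universal walk between the lexicographic and degree reverse lexicographic orders has length $\Omega(\ell^{4/3})$ on some homogeneous ideal of colength at most $\ell$.*

Thus **the optimal worst-case length of a universal walk on homogeneous ideals is $\Theta(\ell^{4/3})$**. The FJLT walk does not attain it.

**Theorem 3.** *Represent the lexicographic target order by the identity matrix.*

*(a) The FJLT walk can have length $n-1$ on a homogeneous ideal of colength $2$.*

*(b) From degree reverse lexicographic to lexicographic order, it has length at least $\binom{n-1}2$ on a homogeneous ideal of colength $3n$. On this ideal $\mathcal W$ has length at most $18n$.*

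*(c) For all rational orders and all ideals of colength $\ell\ge2$, its length is at most $n\,\ell^{\,2+3\lceil\log_2\log_2\ell\rceil}$.*

For inhomogeneous ideals, the exponent $3/2$ is exact for $\mathcal W$ (Proposition 7). We do not determine the best exponent over all universal walks in that case; it lies between $4/3$ and $3/2$. For fixed $n$, Dey's bound also applies to $\mathcal W$. We count flips, and do not claim a better running time than the zero-dimensional algorithm of [FGLM].

Our walk consists of two formal lines meeting at degree reverse lexicographic order. The symbolic ratio test comes from [FJLT]. Routing through a vertex of lexicographic type appears for lattice polytopes in [B], building on [BDKS]. The main new ingredients are the counting arguments of Sections 3 and 4 and the lower bound of Sections 5 and 6.

## 2. The walk

We identify monomials with exponent vectors and extend term orders to $\mathbb Z^n$. The standard monomials of $I$ form a *staircase*, that is, a set closed under division. In a staircase of size $\ell$, every element satisfies
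$$\prod_i(1+\alpha_i)\le\ell. \tag{1}$$

We use the following standard facts [MR, FJT].

* On any finite set of nonzero integer vectors, a term order is *represented* by a positive weight vector: both assign the same signs.
* An ideal has finitely many marked reduced Gröbner bases $G$, and their cones form a fan covering the nonnegative orthant.
* The cone of $G$ is $\{w\ge0: w(v)\ge0\text{ for all }v\in\partial G\}$. Here $\partial G$ consists of the differences between the leading exponent and the other exponents of each element of $G$.
* A flip can be computed from $G$ and the normal of the facet.

Put $\tau_j(v)=v_1+\dots+v_j$. For $v\neq0$, let $j(v)$ be the largest $j$ with $\tau_j(v)\ne0$, and put $a(v)=-\tau_{j(v)}(v)$. Degree reverse lexicographic order $\prec_0$ is given by $v\prec_00\iff a(v)>0$.

Fix a term order $\prec$ and let $\mathrm{Inv}=\{v: v\succ0,\ v\prec_00\}$. Order the rays of $\mathrm{Inv}$ totally by
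$$u\lhd v\iff j(u)>j(v),\quad\text{or}\quad j(u)=j(v)\ \text{ and }\ a(v)\,u\prec a(u)\,v .$$
For each initial segment $C$ of $\lhd$, define $\prec_C$ from $\prec$ by reversing the signs of $\pm v$ for all $v\in C$.

**Lemma 4.** *The orders $\prec_C$, arranged by inclusion of $C$, form a universal walk from $\prec$ to $\prec_0$.*

*Proof.* Let $V$ be a finite symmetric set of nonzero integer vectors containing the unit vectors. Choose $\omega$ representing $\prec$ on $V$ and on the nonzero vectors $a(v)u-a(u)v$ with $u,v\in V$. For small $\varepsilon>0$, the vector $\tau=\sum_j\varepsilon^{n-j}\tau_j$ represents $\prec_0$ on $V$.

For $v\in V$, the ray $\omega+t\tau$, $t\ge0$, meets $v^\perp$ exactly when $v$ or $-v$ lies in $\mathrm{Inv}$. For $v\in\mathrm{Inv}$ it does so at time
$$t_v=\varepsilon^{\,j(v)-n}\bigl(\omega(v)/a(v)+o(1)\bigr)\qquad(\varepsilon\to0).$$
So for small $\varepsilon$ the hyperplanes are met one at a time, in the order $\lhd$. Each $\prec_C$ is therefore represented on $V$ by a point of the ray. As $V$ is arbitrary, $\prec_C$ is a term order.

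Given $I$, let $V$ contain every $\partial G$. The ray then changes Gröbner cones finitely often, and only through facets. ∎

Call this walk the *leg* of $\prec$. **The walk $\mathcal W$ is the leg of $\prec_1$ followed by the reversed leg of $\prec_2$.**

The inequalities defining the cone of $G$ give the rule for the next facet.

* On the first leg, take the $\lhd$-first $v\in\partial G$ with $v\prec_00$.
* On the second leg, among the $v\in\partial G$ with $v\prec_20$, take one for which $-v$ is $\lhd$-last.

A leg ends when there is no candidate. If $G$ has degree at most $D$, then $|v_i|,|a(v)|\le D$. This proves the first part of Theorem 1. It remains to bound the length of one leg.

### Tokens

The *greedy basis* of a set $E$ of monomials consists of the elements that are not congruent modulo $I$ to a linear combination of smaller elements of $E$. If $E$ contains the staircase of $I$, its greedy basis is that staircase. The next lemma is a form of the familiar dominance relation between adjacent initial ideals; compare [HM].

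**Lemma 5.** *Let $E$ be finite. Suppose the weight $w$ passes from $w(v)>0$ to $w(v)<0$, meeting no hyperplane $(\alpha-\beta)^\perp$ with $\alpha\ne\beta\in E$ other than $v^\perp$. Then there is a bijection from the old greedy basis to the new one that adds to each element a nonnegative multiple of $v$.*

*Proof.* At the crossing point, each class of monomials of equal weight lies on a line parallel to $v$. Work modulo $I$ and the span of the lighter classes. Before the crossing, the greedy algorithm scans the class in direction $v$; afterwards it scans in direction $-v$. Both scans choose a basis of the same space. The $i$-th element of the first basis, counted in direction $v$, is no later than the $i$-th element of any other basis. Match the two bases in this order. ∎

Place a *token* on each element of the greedy basis and move the tokens by these bijections. *Phase $j$* of a leg consists of the crossings with $j(v)=j$. The phases occur in the order $n,n-1,\dots,1$.

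In phase $j$, the *height* of a token at $\alpha$ is $\tau_j(\alpha)$. Every move strictly lowers the height of the token moved. A change of phase raises no height, since $\tau_{j-1}(\alpha)\le\tau_j(\alpha)$.

*Proof of Theorem 1(c), given (b).* Let $E$ be the set of monomials of degree at most $D$. Its greedy basis $B$ has $H_I(D)$ elements. At each order visited, $E\setminus B$ generates the initial ideal, so every flip changes $B$. The total initial height is at most $D\,H_I(D)$, and this bounds the length of a leg.

If $I$ is homogeneous, then $B$ is the staircase of $I+\mathfrak m^{D+1}$, and (b) applies to that ideal. ∎

## 3. Proof of Theorem 1(a)

The argument is modelled on the $O(\ell^{3/2})$ bound for chains of partitions in dominance order [GK]. We use this consequence of Macaulay's theorem [BH, Theorem 4.2.10]: if a staircase has $h(c)$ elements of degree $c$, then $h(c)\le c$ implies $h(c+1)\le h(c)$.

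Let $q=\lceil\sqrt{2\ell}\,\rceil$. A staircase of size at most $\ell$ has $h(c)\le c$ for some $c\le q$, because $(q+1)(q+2)/2>\ell$. So $h$ is nonincreasing on $[q,\infty)$.

Put tokens on the staircase of $I$, and let $H(c)$ count the tokens of height $c$. In phase $j$, fixing the coordinates $j+1,\dots,n$ splits the staircase into staircases in $\mathbb N^j$. Hence $H$ is nonincreasing on $[q,\infty)$. For $c\ge2q$ we get $(q+1)H(c)\le\ell\le q^2/2$, so $2H(c)<q$. Define
$$\Psi(H)=\sum_{c<2q}cH(c)+\sum_{c\ge2q}\bigl(3q-H(c)\bigr)H(c).$$
This is an integer in $[0,3q\ell]$.

Suppose a flip or a change of phase replaces $H$ by $H'$. Put $g(c)=c$ for $c<2q$, and $g(c)=3q-2H(c)$ for $c\ge2q$. Then $g$ is nondecreasing, and strictly increasing on $[0,2q]$. Moreover,
$$\Psi(H')-\Psi(H)=\sum_c g(c)\bigl(H'(c)-H(c)\bigr)-\sum_{c\ge2q}\bigl(H'(c)-H(c)\bigr)^2 .$$
The first sum is nonpositive because no token rises.

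In a flip some token descends. If a descending token lands below $2q$, the first sum is negative. Otherwise $H'=H$ below $2q$, while $H'\ne H$ because the total height drops, so the second sum is positive. Every flip thus lowers $\Psi$, and a leg has at most $3q\ell$ flips. ∎

## 4. Proof of Theorem 1(b)

Let $I$ be homogeneous and put $Q=\lceil\ell^{1/3}\rceil$. There are no flips in phase $n$. In phase $j<n$ write
$$b(\alpha)=\alpha_{j+1},\qquad c(\alpha)=\tau_j(\alpha),$$
and call $\min(b(\alpha),c(\alpha))$ the *depth* of $\alpha$. A move raises $b$ and lowers $c$ by the same positive integer, its *jump*.

Coordinate $j+1$ of a token does not change after phase $j$. So if the token ends the leg at $\gamma$, it has $b\le\gamma_{j+1}$ throughout phase $j$. By (1), **each token reaches $b\ge Q$ in at most two phases**. By (1) and concavity of the logarithm,
$$\sum_i\min(\gamma_i,2Q)\le\frac{2Q\log\ell}{\log(1+2Q)}\le6Q. \tag{2}$$

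**Lemma 6.** *For $b,c\ge Q$, a staircase of size $\ell$ has $O(\ell/(bc))$ elements $\alpha$ with $b(\alpha)=b$ and $c(\alpha)=c$.*

*Proof.* Each such $\alpha$ has $\alpha_i\ge c/64$ for some $i\le j$. This is clear for $c<64$. If it failed for $c\ge64$, we could greedily form 32 disjoint groups of coordinates with sums in $[c/64,c/32)$. Then (1) would give $\ell\ge(1+c/64)^{32}>c^3\ge\ell$.

Lower $\alpha_i$ by at most $c/128$ and lower $\alpha_{j+1}$ arbitrarily. This gives at least $bc/128$ elements of the staircase. Any one of them has at most 128 coordinates of size at least $c/128$ among its first $j$, and together with $i$ it determines $\alpha$. So there are at most $128^2\ell/(bc)$ choices of $\alpha$. ∎

In each flip select one move $\beta\to\alpha$. Let $a$ be its jump, and put
$$s=\min(b(\beta),c(\alpha)),\qquad A(s)=\min\bigl(s,(s/Q)^{3/2}\bigr).$$
We count three kinds of flips.

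**Shallow flips: $s<2Q$.** By (2), a token makes at most $6Q$ moves starting with $b<2Q$. It makes at most $2Q$ moves ending at height below $2Q$. So there are at most $8Q\ell$ shallow flips.

**Long flips: $s\ge2Q$ and $a>A(s)$.** Fix a token and one of its at most two relevant phases. Let $S=2^iQ$. If $s\in[S,2S)$, then $b(\beta)$ or $c(\alpha)$ lies in $[S,2S)$, and the jump exceeds $A(S)$. Since $b$ and $c$ are monotone, the number of such moves is at most
$$2\bigl(1+S/A(S)\bigr)\le4+2Q\,2^{-i/2}.$$
Summing over $1\le i\le\log_2\ell$ gives $O(\log\ell+Q)=O(Q)$. So there are $O(Q\ell)$ long flips.

**Short flips: $s\ge2Q$ and $a\le A(s)$.** For a flip $F$, let $U_F$ be the union of the staircases before and after $F$. It is a staircase of size at most $2\ell$. If $F$ is short, give weight $2/s$ to each pair
$$\{\beta-ke_{j+1},\ \alpha-ke_{j+1}\}\subseteq U_F,\qquad 0\le k\le s/2 .$$
These pairs have total weight at least 1, and their members have depth in $[s/2,2s]$. A leg crosses each hyperplane at most once, so different flips give different pairs. It suffices to bound the total weight.

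A *visit* is the stay of one token at one position during one phase. Attach to it the flip by which the token arrived, or the first flip of the phase if the token was already there. For each $\sigma\ge Q$, a token makes at most four visits of depth $\sigma$, namely at most two in each of two phases.

For each weighted pair, take the first flip $F'$ of its phase for which the pair lies in $U_{F'}$. By minimality, one member is the position of a visit attached to $F'$. Charge the pair to that visit.

Consider a charged visit, of depth $\sigma\ge Q$. Each pair charged to it has $s\in[\sigma/2,2\sigma]$, and hence weight at most $4/\sigma$. The other member of the pair lies in the fixed set $U_{F'}$. Its values $(b,c)$ are both at least $\max(Q,\sigma/4)$. They differ from those of the visit by $\pm(a,-a)$, where $1\le a\le(2\sigma/Q)^{3/2}$. Applying Lemma 6 to the two staircases forming $U_{F'}$, the visit is charged
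$$O\Bigl(\frac1\sigma\cdot\Bigl(\frac\sigma Q\Bigr)^{3/2}\cdot\frac{\ell}{\sigma^2}\Bigr)=O\bigl((Q/\sigma)^{3/2}\bigr).$$
The total weight is therefore $O\bigl(\ell\sum_{\sigma\ge Q}(Q/\sigma)^{3/2}\bigr)=O(Q\ell)$.

All three counts are $O(\ell^{4/3})$. This completes the proof of Theorem 1. ∎

## 5. Ideals that force many flips

In Sections 5 and 6, $\Bbbk$ is infinite and $\theta_1,\theta_2,\ldots\in\Bbbk$ are distinct.

We define ideals by inverse systems. Write $[\mu]$ for the functional extracting the coefficient of the monomial $\mu$; it is zero if $\mu$ has a negative exponent. Let $\Lambda$ be a set of finite linear combinations of such functionals. Its *derivatives* are the functionals $g\mapsto\lambda(pg)$, with $\lambda\in\Lambda$ and $p$ a monomial. Their common kernel is an ideal $I_\Lambda$, whose colength is the dimension of their span.

Suppose every derivative either vanishes on a set $E$ of monomials or is supported in $E$. Then the standard monomials in $E$ form the greedy basis of $E$. Linear dependence in $E$ is determined by the derivatives supported there.

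**Proposition 7.** *The walk $\mathcal W$ can have length $\Omega(\ell^{3/2})$.*

*Proof.* Take variables $x,y_1,\dots,y_{L^2}$, and put $k(j)=\lceil j/L\rceil$. Let $\Lambda$ consist of
$$\sum_j f(\theta_j)\,[y_jx^{2L-r-k(j)}],\qquad 1\le r\le L,\quad \deg f<r .$$
The derivatives lie in the span of the same expressions with $r<2L$ and $\deg f<L$, together with the $[x^e]$ for $e<2L$. So $I_\Lambda$ has colength $O(L^2)$.

For $r\le L$, the derivatives supported on $\{y_jx^{2L-r-k(j)}\}_j$ are exactly those with $\deg f<r$. The standard monomials in this set therefore correspond to the $r$ smallest of the numbers $w(y_j)-k(j)w(x)$.

Start from the lexicographic order with $x\prec y_1\prec y_2\prec\cdots$. In Lemma 4 take $\omega(x)=1$ and $\omega(y_j)=P^{2j}$ with $P$ large, and $\tau$ very close to $(1,\dots,1)$. At $t=P^{2kL+1}$, the $L$ smallest numbers are those with $k(j)=k$.

One crossing swaps at most one adjacent pair of these numbers. Between consecutive values of $k$, positions $r$ and $r+1$ must be swapped at least $r$ times for each $r\le L$. This gives at least $(L-1)\binom{L+1}2$ flips. ∎

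### Ladders

We now fix an arbitrary universal walk between lexicographic and degree reverse lexicographic order. Let $L\ge2$, and put
$$K=2L,\qquad m=6L,\qquad M=mL.$$
For Theorem 2 it suffices to find, when $n$ is large in terms of $L$, a homogeneous ideal of colength $O(L^3)$ with at least $L^4$ flips.

Let $V$ consist of the nonzero integer vectors with entries in $[-4L,4L]$. Consider the principal ideal generated by $\prod_{v\in V}(x^{v^+}-x^{v^-})$. Its Gröbner cones are the chambers that the hyperplanes $v^\perp$ cut out of the orthant. So the walk is represented on $V$ by a polygonal path $w(t)$ that crosses these hyperplanes transversally, one at a time.

All ideals below contain the $4L$-th power of every variable. Their flips can therefore be read off from $w(t)$.

In inequalities, a variable will stand for its current weight. For $p\ge0$, write $p\ll q$ if $Kp<q$.

**Definition.** A *ladder* consists of distinct variables $x,z_0,z_1,u_1,\dots,u_m,y_1,\dots,y_M$ and a strictly increasing or strictly decreasing sequence of times $t_1,\dots,t_M$. At time $t_j$, with $\xi=z_0-x$, we require:

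* **(L1)** $0<z_1-z_0\ll u_{q+1}-u_q$ for all $q<m$, and $u_m-u_1\ll\xi$.
* **(L2)** $y_1<\dots<y_j$, $\ y_j-y_1\ll\xi$, and $\xi\ll y_i-y_j$ for all $i>j$.

These conditions are open, so we may assume that no $t_j$ is a crossing time.

**Proposition 8.** *If the path has a ladder, it makes at least $L^4$ flips on a homogeneous ideal of colength $O(L^3)$.*

*Proof.* **The ideal.** For $1\le q\le m$ and $1\le k\le L$, write $y_{q,k}=y_{(k-1)m+q}$. Call $\epsilon=(q+k)\bmod2$ the *family* of $(q,k)$. For integers $b,c\in[L,2L]$ put
$$r=r(b,c)=5L-b-c\in[L,3L],\qquad \mu_{q,k}=u_q\,y_{q,k}\,x^{b+k}z_\epsilon^{\,c-k}.$$
Let $E_{b,c}$ be the set of these $M$ monomials. Let $\Lambda$ consist, for all $(b,c)$, of the functionals
$$\sum_{q,k}f_\epsilon(\theta_q)\,[\mu_{q,k}], \tag{3}$$
where $f_0,f_1$ have degree less than $r$ and have the same coefficient in degree $r-1$. Each is supported in one degree, so $I_\Lambda$ is homogeneous.

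Every derivative is a linear combination of the functionals
$$\sum_{k\equiv q+\epsilon\ (\mathrm{mod}\ 2)}[u_q^\delta\, y_{q,k}\,x^{b'+k}z_\epsilon^{\,c'-k}]\qquad\text{and}\qquad[u_q^\delta x^{b'}z_\epsilon^{\,c'}],$$
with $q\le m$, $\ \delta,\epsilon\in\{0,1\}$ and $|b'|,|c'|\le3L$. So the colength is $O(L^3)$.

**Its standard monomials.** Consider a derivative that does not vanish on $E_{b,c}$. It comes from a functional on some $E_{b',c'}$, through $p=x^{b'-b}z_\epsilon^{c'-c}$. If $p\ne1$, it has the form (3) with both polynomials of degree less than $r(b',c')\le r-1$, one of them possibly replaced by zero. Hence the derivatives that do not vanish on $E_{b,c}$ are exactly the nonzero functionals (3).

These form a space of dimension $2r-1$. If one polynomial vanishes at $r$ points and the other at $r-1$ points, both are zero. So a subset of $E_{b,c}$ is independent exactly when:

* it has at most $2r-1$ elements, and
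* within each family it has at most $r$ elements, with distinct values of $q$.

List each family by increasing weight, keeping only the lightest monomial for each $q$. The standard monomials in $E_{b,c}$ are the first $r-1$ entries of both lists and the lighter of the two $r$-th entries. Say that the family of this last monomial *wins* at $(b,c)$. Every change of winner is a flip.

**The winner changes often.** The weight of $\mu_{q,k}$ is
$$(bx+cz_0)+u_q+y_{q,k}-k\xi+\epsilon(c-k)(z_1-z_0).$$
At time $t_j$, the last term is nonnegative and smaller than every $u_{q+1}-u_q$. Among the monomials containing one of $y_1,\dots,y_j$, each of $u_q$, $y_{q,k}$ and the last term varies by less than $\xi/4$. These monomials are thus sorted by decreasing $k$, and then by increasing $q$. All other monomials are heavier, by more than $(K-L)\xi$.

Take $j=(k-1)m+i$ with $2\le k\le L$ and $0\le i\le2L-1$. The $2r-1$ lightest monomials are
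$$\mu_{1,k},\dots,\mu_{i,k},\quad\mu_{1,k-1},\dots,\mu_{2r-1-i,\,k-1}.$$
Within a family their values of $q$ are distinct. Exactly $r$ of them lie in family $(k+i)\bmod2$. So they are the standard monomials, and that family wins. The winner at each $(b,c)$ therefore changes at least $(L-1)(2L-1)$ times.

**Different $(b,c)$ use different flips.** Each monomial of $E_{b,c}$ has its own variable $y_{q,k}$. So one crossing swaps at most one pair of monomials in $E_{b,c}$, and they are adjacent in weight. The winner changes only if they are the $r$-th entries of the two lists.

In that case the hyperplane determines both pairs $(q,k)$. Through the exponent of $z_0$, it also determines $c$. The order within each list does not depend on $(b,c)$, so the crossing determines $r$, and hence $b$.

The number of flips is thus at least $(L+1)^2(L-1)(2L-1)\ge L^4$. ∎

## 6. Proof of Theorem 2

We show that the path either has a ladder or makes $L^4$ flips on a simpler ideal. The integer $N$ below is sufficiently large in terms of $L$, and $n$ is sufficiently large in terms of $N$.

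### Step 1: Ramsey's theorem

A *test form* is a nonzero linear form
$$w_a-w_b-\lambda(w_c-w_d),\qquad\lambda\in\{0,1,K\},$$
where indices may repeat. Let $v$ be its coefficient vector. Consider the ideal generated by $x^{v^+}-x^{v^-}$ and all monomials dividing neither term. It is homogeneous, has colength $O(L)$, and flips whenever the form changes sign. So we may assume that every test form changes sign fewer than $L^4$ times.

The *history* of a set of variables is the sequence of successive sign vectors of the test forms supported on it, with its variables numbered in index order. Sets of size at most seven have a number of possible histories bounded in terms of $L$.

By Ramsey's theorem there is a set of $4N+3$ variables in which, for each size at most seven, all subsets of that size have the same history. List it in index order as
$$W_0,\ s_1,\ W_1,\ s_2,\ \dots,\ s_N,\ W_N,$$
where each $W_k$ is a triple.

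### Step 2: two blocks

Call a triple with weights $p<q<r$ *convex* if $q-p<r-q$, and *concave* otherwise. All triples are convex in lexicographic order, and all are concave in degree reverse lexicographic order.

A crossing affects the history of at most one $W_k$. So some crossing changes the status of a triple $W_{k_0}$ and leaves exactly $\lfloor N/2\rfloor$ of the triples convex. Suppose it is the $e$-th change in the history of $W_{k_0}$. For each $k$, let $T_k$ be a time just after the $e$-th change in the history of $W_k$, before any further crossing.

All sets $W_k\cup W_{k'}$ have the same history, so the $T_k$ are strictly monotone. Comparing the histories of $W_k\cup X$ with $|X|\le4$ gives:

> **(H)** For a test form in the selected variables outside $W_k$, its sign at $T_k$ and its number of sign changes before $T_k$ depend only on its coefficients in index order and on how many of its variables precede $W_k$.

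At $T_{k_0}$, the triples before $W_{k_0}$ all have one status, and those after it all have one status. Both statuses occur, so these two differ.

At time $T_k$, call $\{s_1,\dots,s_k\}$ and $\{s_{k+1},\dots,s_N\}$ the two *blocks*. By (H), the following hold uniformly in $k$:

* the weights in each block are monotone in the index;
* one block, the *lower*, lies entirely below the other, the *upper*;
* one block has only convex triples, and the other has only concave triples.

Reversing the numbering if necessary, assume the lower block is $\{s_1,\dots,s_k\}$.

If its weights decrease with the index, then $s_k$ is the lightest $s_i$ at $T_k$. The ideal generated by $\mathfrak m^2$, all $s_i-s_{i'}$ and all other variables then has colength 2 and at least $N-1\ge L^4$ flips. So we may assume that **the lower block is increasing**.

### Step 3: separation of scales

By (H), a relation given by a test form need only be checked on one tuple with the given order pattern. We may choose that tuple with spare elements of each block around it. A *gap* is a positive difference of two weights in the same block. A *cross distance* is an upper weight minus a lower weight.

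Sort the convex block as $p_1<p_2<\cdots$. Its consecutive gaps increase, so $p_2-p_1\ll p_{K+2}-p_2$. The concave block is symmetric. By (H), any $p<q<r$ in one block satisfy
$$q-p\ll r-q\quad\text{(convex block)},\qquad r-q\ll q-p\quad\text{(concave block)}. \tag{4}$$

All comparisons of a lower gap with an upper gap have the same outcome. By (4) and (H), one of the following holds.

* **Case 1:** every lower gap $\ll$ every upper gap.
* **Case 2:** every upper gap $\ll$ every lower gap.

**Claim.** *In Case 1, every gap of the concave block $\ll$ every cross distance. In Case 2, the same holds for the convex block.*

Consider Case 1. If the concave block is lower, take a spare upper element below the upper endpoint of the cross distance. The cross distance then exceeds an upper gap, which suffices.

If the concave block is upper, take a spare upper element $p$ below all the upper elements involved. Let $q$ and $r$ be the least and greatest of those elements. The gap is at most $r-q\ll q-p$, and the cross distance exceeds $q-p$.

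Negating all weights gives the argument for Case 2. This proves the claim.

### Step 4: a ladder in Case 1

Take the $m+3$ variables at the end of $s_1,\dots,s_N$ that belongs to the concave block. Name them in order of weight,
$$x<u_1<\dots<u_m<z_0<z_1 .$$
Put $y_j=s_{m+3+j}$ and $t_j=T_{m+3+j}$.

Condition (L1) follows from (4). At $t_j$, the variables $y_1<\dots<y_j$ are lower and the remaining $y_i$ are upper. Since $\xi$ is a gap of the concave block, the claim gives $\xi\ll y_i-y_j$ for $i>j$.

If the concave block is upper, then $y_j-y_1\ll\xi$ by the definition of Case 1. If it is lower, then $y_j-y_1<y_j-z_0\ll z_0-x$ by (4). So (L2) holds.

### Step 5: a ladder in Case 2

Put $k=\lfloor N/2\rfloor$ and $x=s_k$. By (H), no test form in the other $s_i$ changes sign between $T_{k-1}$ and $T_k$. We choose all remaining variables among these other $s_i$.

In the convex block choose $y_1<y_1'<\dots<y_M<y_M'$. In the upper block choose

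* $z_0<z_1<u_1<\dots<u_m$, all below $y_1$, if that block is convex;
* $u_1<\dots<u_m<z_0<z_1$, if it is concave.

Put $g_j=y_j'-y_j$. By (4) and the definition of Case 2, throughout the time interval we have $g_1<\dots<g_M$ and
$$0<z_1-z_0\ll u_{q+1}-u_q,\qquad u_m-u_1\ll g_1,\qquad y_j-y_1\ll g_j\ll y_i-y_j\quad(i>j).$$

At $T_{k-1}$ the variable $x$ is upper, and $\xi=z_0-x<g_1$. This is trivial if $\xi\le0$. Otherwise it follows from (4) if the upper block is convex, and from Case 2 if it is concave.

At $T_k$ the variable $x$ is lower. Then $\xi$ is a cross distance, so $\xi>g_M$ by the claim.

Moving from $T_{k-1}$ to $T_k$, let $t_j$ be the first time at which $\xi=g_j$. These times exist by continuity and are strictly monotone. The displayed inequalities give (L1) and (L2).

In both cases Proposition 8 applies. Taking $L$ to be a sufficiently small constant multiple of $\ell^{1/3}$ proves Theorem 2. ∎

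## 7. Proof of Theorem 3

With the identity matrix as target, the facet preorder of [FJLT] compares $u$ and $v$ by comparing the sequences $(u_iv)_i$ and $(v_iu)_i$ lexicographically under the starting order. The vectors concerned are positive for the starting order, and their first nonzero coordinate is negative. So $u^\perp$ is crossed before $v^\perp$ whenever the first nonzero coordinate of $u$ comes earlier than that of $v$.

For each $j$, the FJLT walk therefore visits the cone of the order $\prec^{(j)}$ that compares the first $j$ exponents lexicographically and breaks ties by the starting order.

**(a)** Let $I=\mathfrak m^2+(x_i-x_j: i<j)$, and start from an order with $x_1\prec\dots\prec x_n$. The standard variable for $\prec^{(j)}$ is $x_{j+1}$, for $0\le j<n$. So all $n$ cones are visited.

**(b)** Take the truncated ideal of the rational normal curve,
$$I=\mathfrak m^3+(x_ax_b-x_cx_d: a+b=c+d).$$
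Its colength is $1+n+(2n-1)=3n$. For $a\le b$, the monomial $x_ax_b$ is the $\prec^{(a-1)}$-smallest quadratic monomial with index sum $a+b$. So all $\binom{n+1}2$ quadratic monomials are standard at some time, and only $2n-1$ are standard at the start.

An exchange at a flip with normal $v$ involves two coprime monomials whose difference is parallel to $v$. Their index sum is $2\sum_i iv_i^+/\sum_iv_i^+$, so a flip makes at most one exchange. There are therefore at least $\binom{n+1}2-(2n-1)=\binom{n-1}2$ flips. Theorem 1(c) with $D=3$ bounds the length of $\mathcal W$ by $18n$.

**(c)** We combine a doubling argument, as in Gusfield's bound for parametric shortest paths [G], with the small support given by (1); compare [FSS].

On any finite set of vectors, the FJLT walk is represented by a generic ray $\omega+t\tau$. By Lemma 5, every move of a token lowers its $\tau$-weight. Hence the greedy basis of a fixed finite set $E$ takes at most $\ell|E|$ successive values.

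Let $B_s$ be the greedy basis of the set of monomials involving at most $s$ variables, and let $P_s$ be its number of successive values. Since $B_1\subseteq\{x_i^e:e<\ell\}$, we have $P_1\le n\ell^2$.

An element of $B_{2s}$ is a product of two monomials, each in at most $s$ variables. Both factors lie in $B_s$, since reducing either factor would reduce the product. Thus, while $B_s$ is constant, $B_{2s}$ is the greedy basis of the fixed set $B_s\cdot B_s$, which has at most $\ell^2$ elements. So $P_{2s}\le\ell^3P_s$.

By (1), $B_s$ is the staircase once $s\ge\log_2\ell$. Doubling $\lceil\log_2\log_2\ell\rceil$ times gives the bound. ∎

## References

[AGK] B. Amrhein, O. Gloor, W. Küchlin, On the walk, *Theoret. Comput. Sci.* 187 (1997).

[B] A. E. Black, Small shadows of lattice polytopes, arXiv:2204.09129.

[BDKS] A. Black, J. De Loera, S. Kafer, L. Sanità, On the Simplex method for 0/1 polytopes, arXiv:2111.14050.

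[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[BOT] E. Babson, S. Onn, R. Thomas, The Hilbert zonotope and a polynomial time algorithm for universal Gröbner bases, arXiv:math/0207135.

[CKM] S. Collart, M. Kalkbrener, D. Mall, Converting bases with the Gröbner walk, *J. Symbolic Comput.* 24 (1997).

[D] T. K. Dey, Improved bounds for planar $k$-sets and related problems, *Discrete Comput. Geom.* 19 (1998).

[FGLM] J.-C. Faugère, P. Gianni, D. Lazard, T. Mora, Efficient computation of zero-dimensional Gröbner bases by change of ordering, *J. Symbolic Comput.* 16 (1993).

[FJLT] K. Fukuda, A. N. Jensen, N. Lauritzen, R. Thomas, The generic Gröbner walk, arXiv:math/0501345.

[FJT] K. Fukuda, A. N. Jensen, R. Thomas, Computing Gröbner fans, arXiv:math/0509544.

[FN] K. Ferry, F. Nowell, The GroebnerWalk.jl package for OSCAR, arXiv:2503.09254.

[FSS] M. Forbes, R. Saptharishi, A. Shpilka, Hitting sets for multilinear read-once algebraic branching programs, in any order, *Proc. STOC* (2014).

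[G] D. Gusfield, *Sensitivity Analysis for Combinatorial Optimization*, Ph.D. thesis, Berkeley, 1980.

[GK] C. Greene, D. J. Kleitman, Longest chains in the lattice of integer partitions ordered by majorization, *European J. Combin.* 7 (1986).

[HM] M. Hering, D. Maclagan, The $T$-graph of a multigraded Hilbert scheme, arXiv:1110.1861.

[K] M. Kalkbrener, On the complexity of Gröbner bases conversion, *J. Symbolic Comput.* 28 (1999).

[KO] P. Kleinschmidt, S. Onn, On the diameter of convex polytopes, *Discrete Math.* 102 (1992).

[MR] T. Mora, L. Robbiano, The Gröbner fan of an ideal, *J. Symbolic Comput.* 6 (1988).

[T] Q.-N. Tran, A fast algorithm for Gröbner basis conversion and its applications, *J. Symbolic Comput.* 30 (2000).
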